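\documentclass[prd,twocolumn,floatfix,amsmath,amssymb]{revtex4}
\usepackage{booktabs,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\newcommand{\BR}{\mathcal{B}}
\begin{document}

\title{Upper Limits on Double Exotic Production in Pion and Kaon Induced Reactions from Photoproduction Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing estimate of $\pi p\to Z_c(3900)P_c$ and $Kp\to Z_{cs}(3985)P_c$ through $J/\psi$ exchange depends on chosen Lagrangians, spins, branching fractions and a cutoff. We obtain the cross section of this mechanism for arbitrary spins and vertices, and derive its optimal upper bound in terms of the photon couplings of the two exotic states. The bound holds at all beam energies under two conditions: the photon couples through the same vertices, and the virtual photon cross sections fall at least as $(1+Q^2/m_\psi^2)^{-n}$. We apply the GlueX and COMPASS limits to the observable product $\sigma\,\BR(Z_c\to J/\psi\pi)\,\BR(P_c\to J/\psi p)$. For the vector dominance value $n=2$ it is at most $1.6$, $1.3$ and $0.9$ pb at 70 GeV for $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$. These values are 18 to about 600 times smaller than the existing estimate, and they stay below 3 pb at every energy. For the much slower falloff $n=1$ the limits at 70 GeV are $17$, $14$ and $9.5$ pb. Corresponding limits are given for the kaon beam.
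\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hadron spectroscopy has gained a large family of multiquark candidates since $X(3872)$ was discovered~\cite{Belle03} (for reviews see Refs.~\cite{ChenRev,GuoRev,BramRev}). The charged states with hidden charm have a special place in this family, because they cannot be ordinary charmonia.

Among the mesons, $Z_c(3900)$ was found in the $J/\psi\pi$ spectrum of $e^+e^-\to\pi^+\pi^-J/\psi$ by the BESIII and Belle Collaborations~\cite{BES13,Belle13}. BESIII also saw it in $D^*\bar D$~\cite{BES14}, and later reported the strange candidate $Z_{cs}(3985)$~\cite{BES21}. Among the baryons, the LHCb Collaboration observed $J/\psi p$ structures in $\Lambda_b$ decay~\cite{LHCb15} and then resolved three narrow states, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$~\cite{LHCb19}. Compact multiquarks, hadronic molecules and kinematic singularities have all been proposed as explanations~\cite{ChenRev,GuoRev,BramRev}.

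Other production processes can help to separate these pictures. Photoproduction was proposed for $Z_c(3900)$ in Ref.~\cite{Lin} and for the pentaquarks in Refs.~\cite{WLZ,KV,KR}. The searches by COMPASS~\cite{COMPASS15} and GlueX~\cite{GlueX19} gave upper limits. Pion induced production of one exotic state was studied in Ref.~\cite{Huang} and, more recently, in Refs.~\cite{ClymtonPi,Lu26}.

Liu, Chen and He~\cite{LCH} pointed out that a single exchanged $J/\psi$ can excite both the beam and the target, giving $\pi p\to Z_cP_c$ and $Kp\to Z_{cs}P_c$. For 70 GeV pions they obtained $2$--$9$, $3$--$13$ and $11$--$37$ nb for the three $P_c$ states. To our knowledge this is the only calculation of these reactions, and its 10 nb scale is still quoted~\cite{GuoChen}. It uses one Lorentz structure per vertex, fixed spin assignments, $\BR(P_c\to J/\psi p)=10\%$ and a monopole form factor with a cutoff of 1--2 GeV. These inputs are poorly known. Estimates of the branching fraction range from $0.1\%$ to about $80\%$~\cite{GuoChen}, and the exchanged $J/\psi$ is more than $12\ \mathrm{GeV}^2$ off shell.

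Here we keep the mechanism of Ref.~\cite{LCH} and drop these four inputs. The vertices are normalized at $q^2=0$, which is much closer to the physical region than the $J/\psi$ pole. Photoproduction constrains them there, multiplied by the same branching fractions that enter the double exotic signal. The decomposition into transverse and longitudinal parts that we use is standard~\cite{Hand,Budnev}, as is the link between photon and vector meson vertices~\cite{KLZ}. The new results are the optimal bound of Eq.~(\ref{eq:bound}), its energy independent form in Eq.~(\ref{eq:ceiling}), the closed expressions in Eq.~(\ref{eq:closed}) and the limits in Table~\ref{tab:res}. We also revise the $P_c(4457)$ cross section in the model of Ref.~\cite{LCH}.

Section~\ref{sec:form} derives the cross section and the bound. Section~\ref{sec:num} gives the experimental input, the limits and their dependence on our assumptions. Section~\ref{sec:sum} is a summary.

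\section{Pion and kaon induced production with general vertices}
\label{sec:form}

\subsection{Differential cross section}

Consider $a(p_1)\,p(p_2)\to Z(p_3)\,P_c(p_4)$ with $a=\pi$ or $K$ and $p_i^2=m_i^2$. As in Ref.~\cite{LCH}, the exotic states are treated as narrow. We write $q=p_1-p_3=p_4-p_2$ and $x=Q^2=-q^2$, which is positive in the physical region, and define
\begin{align}
\Delta_Z&=m_3^2-m_1^2, & \Delta_P&=m_4^2-m_2^2,\nonumber\\
A&=x+\Delta_Z, & B&=x+\Delta_P,\nonumber\\
\lambda_Z&=A^2+4m_1^2x, & \lambda_P&=B^2+4m_2^2x,\nonumber\\
\nu&=2p_1\cdot p_2, & \lambda_s&=\nu^2-4m_1^2m_2^2 .
\end{align}
Our first assumption specifies the mechanism.

\medskip\noindent
(A) The amplitude is that of single $J/\psi$ exchange,
\begin{equation}
\mathcal{M}=\frac{V_Z\cdot V_P}{m_\psi^2+x},\qquad q\cdot V_Z=q\cdot V_P=0 .
\end{equation}
The vertices $V_Z^\mu$ for $a\to Z$ and $V_P^\mu$ for $p\to P_c$ are Lorentz covariant and conserve parity. Their Lorentz structures and form factors are arbitrary, as are the spins and parities of $Z$ and $P_c$.
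\medskip

Let $u_Z$ and $u_P$ be the unit vectors along the parts of $p_1$ and $p_2$ orthogonal to $q$. After summing over the initial and final spins at a vertex, covariance, parity and transversality leave two structures,
\begin{equation}
\sum V_i^\mu V_i^{\nu*}=T_i\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)+W_i\,u_i^\mu u_i^\nu ,
\label{eq:tensor}
\end{equation}
where $i=Z,P$. Contraction with a transverse polarization vector gives $T_i(x)$, and contraction with $u_i$ gives $L_i(x)\equiv W_i-T_i$. Both are sums of squared moduli, so $T_i,L_i\ge0$.

We have $p_1\cdot q=-A/2$ and $p_2\cdot q=B/2$. The projected momenta therefore have squares $\lambda_Z/4x$ and $\lambda_P/4x$, and their product is $\nu/2-AB/4x$. Hence
\begin{equation}
z\equiv u_Z\cdot u_P=\frac{2\nu x-AB}{\sqrt{\lambda_Z\lambda_P}}\ge1 ,
\label{eq:z}
\end{equation}
where the inequality holds because both unit vectors are timelike and future directed. Expanding the square gives
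\begin{align}
z^2-1&=\frac{4x\,\Phi}{\lambda_Z\lambda_P},\nonumber\\
\Phi&=x\lambda_s-\nu AB-m_1^2B^2-m_2^2A^2 .
\end{align}
The physical region $x_-\le x\le x_+$ lies between the two roots of $\Phi$.

The contraction of the two tensors in Eq.~(\ref{eq:tensor}) is $\Sigma=3T_ZT_P-T_ZW_P-W_ZT_P+z^2W_ZW_P$. Rearranging it and averaging over the proton spin, we obtain
\begin{align}
\frac{d\sigma}{dx}&=\frac{\Sigma}{32\pi\lambda_s(m_\psi^2+x)^2},\nonumber\\
\Sigma&=(z^2-1)W_ZW_P+2T_ZT_P+L_ZL_P .
\label{eq:master}
\end{align}
No high energy approximation has been made. Since $0\le 2T_ZT_P+L_ZL_P\le2W_ZW_P$,
\begin{equation}
(z^2-1)W_ZW_P\le\Sigma\le(z^2+1)W_ZW_P ,
\label{eq:two}
\end{equation}
and the upper value is reached for $L_Z=L_P=0$. Thus the two total strengths $W_i(x)$ control the cross section, whatever the spins are.

\subsection{Upper bound from the photon couplings}

The second assumption connects $W_i$ with measurable quantities.

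\medskip\noindent
(B) A photon of virtuality $x$ induces the same transitions with the amplitudes
\begin{equation}
\sqrt{\eta}\;\frac{\epsilon\cdot V_i}{1+x/m_\psi^2},\qquad
\eta=\frac{3\Gamma(J/\psi\to e^+e^-)}{\alpha m_\psi},
\end{equation}
and $V_i^\mu$ is regular at $x=0$, so that $L_i(0)=0$.
\medskip

This is the current-field identity~\cite{KLZ} for the charm current, with the light quark part of the electromagnetic current neglected. It is weaker than ordinary vector meson dominance (VMD), whose use for the $J/\psi$ has been questioned~\cite{Xu}. We assume no relation between a vertex at $x=0$ and its value at the pole $x=-m_\psi^2$, so any amount of off-shell suppression is allowed.

Let $M$ be the $\gamma^*p$ invariant mass. In the Hand convention~\cite{Hand}, the cross section for $\gamma^*p\to P_c$ is $\pi\delta(M^2-m_4^2)/\Delta_P$ times the spin averaged squared amplitude. Thus
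\begin{equation}
\int dM^2\,(\sigma_T+\sigma_L)=\frac{\pi\eta\,W_P(x)}{2\Delta_P(1+x/m_\psi^2)^2}.
\label{eq:photo}
\end{equation}
The same holds for $\gamma^*a\to Z$ with $P\to Z$ and without the spin factor $1/2$. The ratio of the virtual to the real photon cross section at either vertex is then
\begin{equation}
r_i(x)=\frac{W_i(x)}{W_i(0)\,(1+x/m_\psi^2)^2}.
\end{equation}
In place of a form factor we impose an inequality on this observable.

\medskip\noindent
(C) For some $n>1/2$ and all $x$ in the physical region,
\begin{equation}
\sqrt{r_Z(x)\,r_P(x)}\le(1+x/m_\psi^2)^{-n}.
\label{eq:C}
\end{equation}

The $J/\psi$ propagator alone gives $n=2$. The choice $n=1$ is much more permissive, since it lets each $W_i$ grow linearly with $x$ without limit. For comparison, H1 measured $n=2.486\pm0.080\pm0.068$ in $\gamma^*p\to J/\psi p$~\cite{H1}. That measurement concerns the continuum at high energy, so it motivates (C) but does not establish it.

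Condition (C) is equivalent to
\begin{equation}
\frac{W_Z(x)W_P(x)}{(m_\psi^2+x)^2}\le\frac{W_Z(0)W_P(0)}{m_\psi^4}\,f_n(x),
\end{equation}
with $f_n=(1+x/m_\psi^2)^{2-2n}$. Together with Eqs.~(\ref{eq:master}) and (\ref{eq:two}), this gives our main result,
\begin{align}
\sigma&\le K_n(s)\,W_Z(0)\,W_P(0),\nonumber\\
K_n(s)&=\frac{1}{32\pi\lambda_sm_\psi^4}\int_{x_-}^{x_+}dx\,(z^2+1)f_n(x).
\label{eq:bound}
\end{align}
For a given $n$, the coefficient depends only on the masses and the beam energy. Purely transverse vertices that saturate Eq.~(\ref{eq:C}) give equality, so no smaller coefficient follows from (A)--(C).

Next we show that $K_n(s)$ never exceeds its high energy limit. Put $N=2\nu x-AB$ and $R=\sqrt{\lambda_Z\lambda_P}$. Equation~(\ref{eq:z}) gives $N\ge R$, and the Cauchy--Schwarz inequality gives $R\ge AB+4m_1m_2x$. Therefore
\begin{align}
4x^2\lambda_s&-N^2-R^2\nonumber\\
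&=2NAB+(AB)^2-(4m_1m_2x)^2-R^2\nonumber\\
&\ge2RAB+(AB)^2-(R-AB)^2-R^2\nonumber\\
&=2R\,(2AB-R).
\label{eq:lemma}
\end{align}
From $A^2\ge4x\Delta_Z$ and $B^2\ge4x\Delta_P$ we get $R/(AB)\le m_3m_4/\sqrt{\Delta_Z\Delta_P}$. This ratio is below $1.04$ in all six channels, so the last line of Eq.~(\ref{eq:lemma}) is positive. Dividing by $\lambda_sR^2$ yields
\begin{equation}
\frac{z^2+1}{\lambda_s}\le\frac{4x^2}{\lambda_Z\lambda_P}.
\end{equation}
At fixed $x$, the left side tends to the right side as $s\to\infty$, while $x_-\to0$ and $x_+\to\infty$. By dominated convergence,
\begin{equation}
K_n(s)\le K_n(\infty)=\frac{1}{8\pi m_\psi^4}\int_0^\infty dx\,\frac{x^2f_n(x)}{\lambda_Z\lambda_P}.
\label{eq:ceiling}
\end{equation}
The integrand behaves as $x^{-2n}$ at large $x$, so the integral is finite precisely for $n>1/2$.

For $n=1$ and $2$ we can bound $K_n$ by elementary functions. Define
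\begin{equation}
\mu^2=\sqrt{\Delta_Z\Delta_P},\qquad \rho=1-\beta^2=\frac{4\mu^2}{\nu},
\end{equation}
and substitute $x=\mu^2(1+v)/(1-v)$. Since $R\ge AB\ge(x+\mu^2)^2$,
\begin{equation}
1\le z\le\frac{2\nu x}{(x+\mu^2)^2}-1=1+\frac{2(\beta^2-v^2)}{\rho}.
\end{equation}
The physical region is thus contained in $|v|\le\beta$, and
\begin{align}
K_n&\le\frac{\mu^2}{16\pi\lambda_sm_\psi^4}\int_{-\beta}^{\beta}dv\,\frac{G(v)\,f_n}{(1-v)^2},\nonumber\\
G(v)&=1+\Big[1+\frac{2(\beta^2-v^2)}{\rho}\Big]^2 .
\end{align}
For $n=1$ we have $f_1=1$, and the integrand is
\[
\frac{4(1+v)^2}{\rho^2}-\frac{4(1+v)}{\rho(1-v)}+\frac{2}{(1-v)^2}.
\]
Its integral is $32h_1/(3\rho^2)$, where
\begin{equation}
h_1=\frac38\Big[5\beta-\frac73\beta^3-2\rho\ln\frac{1+\beta}{1-\beta}\Big].
\end{equation}
For $n=2$,
\[
\frac{f_2}{(1-v)^2}=\frac{m_\psi^4}{(\mu^2+m_\psi^2)^2(1+\delta v)^2},\qquad
\delta=\frac{\mu^2-m_\psi^2}{\mu^2+m_\psi^2},
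\]
and $0<\delta<0.29$ in all channels. As $G$ is even, only the even part of $(1+\delta v)^{-2}$ contributes. This part equals $(1+\delta^2v^2)/(1-\delta^2v^2)^2$, which is convex in $v^2$ and hence at most $1+0.3v^2$ for $|v|\le1$. Since $G$ decreases with $|v|$, the mean of $v^2$ with weight $G$ is at most $1/3$. The factor $(1+\delta v)^{-2}$ can therefore be replaced by $1.1$. The remaining integral is $\int G\,dv=64h_2/(15\rho^2)$, where
\begin{equation}
h_2=\frac{\beta}{16}\,(15-10\beta^2+11\beta^4).
\end{equation}
Collecting the factors, we find
\begin{align}
K_1(s)&\le\frac{\nu^2}{\lambda_s}\,\frac{h_1}{24\pi\mu^2m_\psi^4},\nonumber\\
K_2(s)&\le\frac{\nu^2}{\lambda_s}\,\frac{1.1\,h_2}{60\pi\mu^2(\mu^2+m_\psi^2)^2}.
\label{eq:closed}
\end{align}
The factors $h_1$, $h_2$ and $\nu^2/\lambda_s$ tend to one as $s\to\infty$. By Eq.~(\ref{eq:ceiling}), setting them to one gives bounds valid at all energies.

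\subsection{Effective Lagrangians as special cases}

Apart from phases and the form factor, the Lagrangians of Ref.~\cite{LCH} give
\begin{align}
V_Z^\mu&=g_Z\,[(q\cdot p_1)\epsilon_3^{*\mu}-(q\cdot\epsilon_3^*)p_1^\mu],\nonumber\\
V_{1/2}^\mu&=g_P\,\bar u_4\gamma^\mu\gamma_5u_2,\nonumber\\
V_{3/2}^\mu&=\frac{g_P}{2m_2}\,[\,q_\alpha\bar u_4^\alpha\gamma^\mu-m_-\bar u_4^\mu\,]\,u_2,
\end{align}
with $m_\pm=m_4\pm m_2$. Because $V_Z$ is conserved, only the part of $V_{1/2}$ orthogonal to $q$ contributes, and Eq.~(\ref{eq:master}) applies. Let $Q_\pm=m_\pm^2+x$, so that $\lambda_P=Q_+Q_-$. The polarization sum and the Dirac trace give
\begin{align}
T_Z&=\tfrac14g_Z^2A^2, & W_Z&=\tfrac14g_Z^2\lambda_Z(1+x/m_3^2),\nonumber\\
T_{1/2}&=2g_P^2Q_+, & W_{1/2}&=2g_P^2\lambda_P/x .
\label{eq:TW1}
\end{align}
For spin $3/2$, set $c=g_P^2/4m_2^2$ and work in the $P_c$ rest frame. In units of $\sqrt{cQ_+}$, the transverse amplitudes for helicities $3/2$ and $1/2$ have moduli $m_-$ and $|m_2m_--x|/(\sqrt3m_4)$. Each of the two longitudinal amplitudes has modulus $\sqrt{2x/3}$. Hence
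\begin{align}
T_{3/2}&=c\,Q_+\Big[m_-^2+\frac{(m_2m_--x)^2}{3m_4^2}\Big],\nonumber\\
W_{3/2}&=c\,\lambda_P\,\frac{3m_4^2+m_2^2+x}{3m_4^2}.
\label{eq:TW2}
\end{align}
As a check, the on-shell spin sum is $S_i=2T_i-L_i$ continued to $x=-m_\psi^2$. A state of mass $m$ and spin $J$ has the $J/\psi$ partial width
\begin{equation}
\Gamma_\psi=\frac{|\vec p\,|\,S_i}{8\pi(2J+1)m^2},
\label{eq:width}
\end{equation}
where $\vec p$ is the decay momentum. Equations~(\ref{eq:TW1})--(\ref{eq:width}) reproduce the three width formulas of Ref.~\cite{LCH}.

These expressions also show how broad condition (C) is. Multiply the conserved vertex $V_Z$ or $V_{3/2}$ by a form factor $F(x)$. Then $W(x)/W(0)$ is $F^2(x)/F^2(0)$ times three factors $1+x/a_j$. The harmonic mean of the $a_j$ exceeds $\bar a=15\ \mathrm{GeV}^2$ in every channel, so the product of these factors is at most $(1+x/\bar a)^3$. The H\"older and Bernoulli inequalities give
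\begin{align*}
(1+x/\bar a)^3&\le(1+x/m_\psi^2)(1+x/\Lambda^2)^2 &&(m_\psi^2\Lambda^4\le\bar a^3),\\
(1+x/\bar a)^3&\le(1+x/\Lambda^2)^4 &&(3\Lambda^2\le4\bar a).
\end{align*}
A monopole at each of these vertices thus satisfies (C) with $n=1$ for every $\Lambda\le4.3$ GeV. A dipole satisfies it with $n=2$ for every $\Lambda\le4.4$ GeV. The vertex $V_{1/2}$ is not of this type. Its longitudinal strength has a pole at $x=0$, which (B) excludes.

\section{Numerical results and discussion}
\label{sec:num}

\subsection{Coupling strengths}

We use $m_\psi=3.0969$ GeV, $m_{Z_c}=3.8871$ GeV and $\Gamma(J/\psi\to e^+e^-)=5.53$ keV~\cite{PDG}, so that $\eta=7.34\times10^{-4}$. Let $\BR_Z$ and $\BR_P$ be the branching fractions of the two exotic states into $J/\psi a$ and $J/\psi p$. An experiment that reconstructs these modes measures $\sigma_{\rm vis}=\sigma\BR_Z\BR_P$, and Eq.~(\ref{eq:bound}) becomes
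\begin{equation}
\sigma_{\rm vis}\le K_n(s)\,[\BR_ZW_Z(0)]\,[\BR_PW_P(0)].
\label{eq:vis}
\end{equation}
Photoproduction constrains each bracket as a whole, so the branching fractions need not be known.

GlueX~\cite{GlueX19} fitted its data with an incoherent sum of a Breit--Wigner peak and a continuum. It obtained $90\%$ C.L. limits $\sigma_G$ on the peak cross section for $\gamma p\to P_c$ times $\BR_P$. A peak of height $\sigma_G$ and width $\Gamma_P$ has the area $\pi m_4\Gamma_P\sigma_G$ in $M^2$. Equation~(\ref{eq:photo}) then gives, for any spin,
\begin{equation}
\BR_PW_P(0)\le\frac{2m_4\Gamma_P\Delta_P\,\sigma_G}{\eta}.
\end{equation}
The values are listed in Table~\ref{tab:in}.

\begin{table}[t]
\caption{Central masses and widths~\cite{LHCb19}, the GlueX limits~\cite{GlueX19} and the derived quantities. The value of $\mu^2$ refers to the pion beam, for which $\Delta_Z=15.09\ \mathrm{GeV}^2$.\label{tab:in}}
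\begin{tabular}{lccc}
\toprule
 & $P_c(4312)$ & $P_c(4440)$ & $P_c(4457)$\\
\midrule
$m_4$ (MeV) & 4311.9 & 4440.3 & 4457.3\\
$\Gamma_P$ (MeV) & 9.8 & 20.6 & 6.4\\
$\sigma_G$ (nb) & 4.6 & 1.8 & 3.9\\
\midrule
$\Delta_P$ (GeV$^2$) & 17.71 & 18.84 & 18.99\\
$\mu^2$ (GeV$^2$) & 16.35 & 16.86 & 16.93\\
$\BR_PW_P(0)$ (GeV$^2$) & $\le0.0241$ & $\le0.0217$ & $\le0.0148$\\
\bottomrule
\end{tabular}
\end{table}

COMPASS~\cite{COMPASS15} found $\BR_Z\,\sigma(\gamma N\to Z_c^\pm N)<52$ pb at $90\%$ C.L. It interpreted this limit with the pion exchange calculation of Ref.~\cite{Lin}, which gives 430 pb per MeV of $\Gamma(Z_c\to J/\psi\pi)$. In that calculation the width serves only to fix the photon coupling, through the vertex $V_Z$ with no dependence on the $J/\psi$ virtuality. By Eqs.~(\ref{eq:TW1}) and (\ref{eq:width}), 1 MeV corresponds to $W_Z(0)=4.65\ \mathrm{GeV}^2$. The measurement therefore implies
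\begin{equation}
\BR_ZW_Z(0)\le\frac{52}{430}\times4.65\ \mathrm{GeV}^2=0.56\ \mathrm{GeV}^2 ,
\label{eq:WZ}
\end{equation}
whatever the true $J/\psi\pi$ width is. Since $\Gamma(Z_c\to\gamma\pi)=\eta\Delta_ZW_Z(0)/(24\pi m_3^3)$, this is the same as $\BR_Z\Gamma(Z_c\to\gamma\pi)\le1.4$ keV.

\subsection{Cross sections for double exotic production}

We first evaluate the model of Ref.~\cite{LCH}. Its couplings are $g_Z=0.562\ \mathrm{GeV}^{-1}$ and $g_P=0.11$, $0.14$ and $0.08$, with $J^P=1/2^-$, $1/2^-$ and $3/2^-$ for the three states. The amplitude carries a single factor $F=(\Lambda^2-m_\psi^2)/(\Lambda^2+x)$. Without this factor $\Sigma$ is a polynomial, so Eq.~(\ref{eq:master}) can be integrated by partial fractions. For example, for $P_c(4457)$ at $P_\pi=70$ GeV we have, in GeV units,
\begin{align}
\frac{\Sigma}{g_Z^2c}={}&-0.11641x^5+4.8094x^4+930.86x^3\nonumber\\
&+10277x^2-31819x+41652 ,
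\end{align}
with $x_-=3.065$, $x_+=93.35$ and $\lambda_s=17255$.

The results are in the second row of Table~\ref{tab:res}. The two spin-$1/2$ cross sections agree with Ref.~\cite{LCH}. For $P_c(4457)$ we find $5.0$--$15.1$ nb instead of $11$--$37$ nb, although our vertex reproduces the width formula of that work. We have not traced the origin of the difference. The ratio of $P_c(4457)$ to $P_c(4440)$ production in this model is then $1.1$--$1.4$, rather than about 3.

The size of these cross sections is tied to the form factor. With $\Lambda<m_\psi$ it enhances the amplitude at small $x$, since $|F(0)|=1.4$ for $\Lambda=2$ GeV and $8.6$ for $\Lambda=1$ GeV. The product $\BR_Z\BR_PF^2T_ZT_P$ at $x=0$ exceeds the product of the two limits in Eq.~(\ref{eq:vis}) by factors from 24 to 1700. Under (B), this parameter range is therefore in conflict with photoproduction, independently of (C).

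\begin{table}[t]
\caption{Results for $\pi p\to Z_c(3900)P_c$. The first three rows refer to the model of Ref.~\cite{LCH} at $P_\pi=70$ GeV, with $\Lambda$ running from 2 to 1 GeV, $\BR_Z=1/7.2$ and $\BR_P=0.1$. The other rows are upper limits on $\sigma_{\rm vis}$ in pb, from Eqs.~(\ref{eq:closed}) and (\ref{eq:vis}).\label{tab:res}}
\begin{tabular}{lccc}
\toprule
 & $P_c(4312)$ & $P_c(4440)$ & $P_c(4457)$\\
\midrule
$\sigma$ (nb), Ref.~\cite{LCH} & 2--9 & 3--13 & 11--37\\
$\sigma$ (nb), Eq.~(\ref{eq:master}) & 2.3--8.8 & 3.6--13.3 & 5.0--15.1\\
$\sigma_{\rm vis}$ (pb), Ref.~\cite{LCH} & 28--125 & 42--181 & 153--514\\
\midrule
$n=2$, 70 GeV & 1.6 & 1.3 & 0.88\\
$n=2$, 190 GeV & 2.2 & 1.9 & 1.3\\
$n=2$, any energy & 2.8 & 2.3 & 1.6\\
\midrule
$n=1$, 70 GeV & 17 & 14 & 9.5\\
$n=1$, 190 GeV & 30 & 26 & 17\\
$n=1$, any energy & 46 & 41 & 28\\
\bottomrule
\end{tabular}
\end{table}

The rest of Table~\ref{tab:res} gives our limits. For $n=2$ at 70 GeV they lie below the published values of $\sigma_{\rm vis}$ by factors of about 18--80, 30--140 and 170--590 for the three states. Even for $n=1$ they lie below all three published ranges. Raising the beam momentum beyond 70 GeV can increase the limits by less than a factor of three. A further factor of modulus at most one in the amplitude, such as a Regge suppression factor, leaves them valid.

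The GlueX peak limits neglect interference with the continuum. This neglect can be avoided, because Eq.~(\ref{eq:tensor}) also holds for a $J/\psi p$ pair of fixed mass $M$ once its decay angles are integrated. If (B) and (C) hold for that pair, Eqs.~(\ref{eq:photo}) and (\ref{eq:bound}) give
\begin{equation}
\frac{d\sigma(\pi p\to Z_c\,J/\psi p)}{dM^2}\le K_nW_Z(0)\,\frac{2\Delta_P}{\pi\eta}\,\sigma_{\gamma p\to J/\psi p}(M),
\end{equation}
with $m_4=M$ on the right side. The window $4.28<M<4.51$ GeV contains all three pentaquarks. It is covered by three GlueX bins of width $0.36$ GeV starting at $E_\gamma=9.28$ GeV, with cross sections $0.835$, $0.868$ and $0.949$ nb~\cite{GlueX19}. We treat these as bin averages and take $\Delta_P=2m_2E_\gamma$ at the bin centers. The last two factors then integrate to $0.074\ \mathrm{GeV}^2$, with an experimental error of about $30\%$. Taking $\mu^2$ at the lower edge of the window, we obtain at any energy
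\begin{equation}
\BR_Z\,\sigma_{\rm window}\le
\begin{cases}8.7\ \mathrm{pb}, & n=2,\\ 0.14\ \mathrm{nb}, & n=1.\end{cases}
\end{equation}
This covers the resonances, the continuum and their interference, and it is close to the sum of the three limits in Table~\ref{tab:res}.

The least certain experimental input is Eq.~(\ref{eq:WZ}), which inherits the pion exchange model used by COMPASS. That cross section changes by a factor of two when the $\pi NN$ cutoff goes from $0.5$ to $0.7$ GeV~\cite{Lin}, and Reggeizing the pion lowers it~\cite{WCG}. One may discard this input and assume only that the $Z_c$ form factor obeys $|F(0)|\le1$, with the values of $g_Z$ and $\BR_Z$ used above. Then $\BR_ZW_Z(0)\le2.5\ \mathrm{GeV}^2$, and the limits grow by a factor $4.4$. The $n=2$ limits remain below all three published ranges. The $n=1$ limit does so only for $P_c(4457)$.

Condition (B) could fail if the light quark current cancelled the charm current in photoproduction. Open charm rescattering, considered for example in Ref.~\cite{ClymtonGa}, is one way in which that current can enter. It is therefore useful to have a limit that makes no reference to photons. In the spirit of the Chew--Low pole approximation~\cite{ChewLow}, suppose that neither vertex is stronger off shell than on shell, so that $W_i(x)\le S_i$. Equations~(\ref{eq:master}) and (\ref{eq:two}) then give
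\begin{equation}
\sigma\le K_2(s)\,S_ZS_P ,
\end{equation}
with $S_i$ fixed by the partial widths through Eq.~(\ref{eq:width}). The couplings of Ref.~\cite{LCH} correspond to $S_Z=6.31\ \mathrm{GeV}^2$ and $S_P=1.39$, $2.49$ and $1.53\ \mathrm{GeV}^2$. At 70 GeV the limits on $\sigma$ are $1.0$, $1.7$ and $1.0$ nb, again below the published ranges.

We know of no photoproduction limit for $Z_{cs}(3985)$, so the kaon beam needs one more input. We take $m_{Z_{cs}}=3.9825$ GeV~\cite{BES21}, together with $g_Z=0.364\ \mathrm{GeV}^{-1}$ and the SU(3) assumption of equal $\BR_Z$ from Ref.~\cite{LCH}. Without a form factor $W_Z(0)=8.1\ \mathrm{GeV}^2$, compared with $18.0\ \mathrm{GeV}^2$ for $Z_c$. The right sides of Eq.~(\ref{eq:closed}) are slightly smaller for the kaon, because $\mu^2$ is larger. If $F(0)$ is also SU(3) symmetric, the limits for $Kp\to Z_{cs}P_c$ are at most $0.45$ times those of Table~\ref{tab:res}. For $n=2$ this gives $\sigma_{\rm vis}\le1.3$, $1.1$ and $0.7$ pb at any energy. If only $|F(0)|\le1$ is assumed, the factor $0.45$ becomes $2.0$.

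\section{Summary}
\label{sec:sum}

Producing a tetraquark and a pentaquark candidate in one reaction would test both states outside the processes in which they were discovered. We have expressed the $J/\psi$ exchange cross section for such reactions through the transverse and longitudinal strengths of the two vertices, for any spins and Lorentz structures. From this we derived the optimal bound in terms of the photon couplings, together with a version valid at every energy. With the GlueX and COMPASS limits, the visible cross section for each $\pi p\to Z_c(3900)P_c$ channel is below 3 pb for $n=2$ and below 50 pb for $n=1$.

These results are upper limits under conditions (A)--(C), and the true rates may be much lower. Other exchanges are not covered. Condition (C) is not derived from QCD, but it concerns cross sections that electroproduction can measure. If $r_Zr_P$ exceeds its assumed bound by at most a constant factor, the limits grow by that factor. They are also linear in $\sigma_G$, so any tighter peak limit extracted from the newer Jefferson Lab data~\cite{GlueX23,CLAS26,HallC26} carries over directly.

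Finally we comment on the experimental prospects. The lowest threshold on a proton at rest is $P_\pi=35.3$ GeV, which secondary beams made by the 30 GeV protons of J-PARC cannot reach. The 190 GeV pion beam at CERN is well above threshold. With both $J/\psi$ mesons decaying to muon pairs, the three channels together give there at most 19 events per fb$^{-1}$ for $n=2$, or 260 for $n=1$, before acceptance. The existing COMPASS measurement of $J/\psi$ pairs~\cite{COMPASS23} requires $x_F>0$ for both mesons. It therefore misses the events at small momentum transfer, in which the $P_c$ moves backward in the center of mass frame. A dedicated search needs acceptance for this slow $J/\psi$ and sensitivity at the picobarn level.

\end{document}
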